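# Kobayashi–Royden and Hahn pseudometrics on products of plane domains: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Jarnicki proved that the Hahn and Kobayashi–Royden pseudometrics of a product of two plane domains coincide exactly when some factor is simply connected or biholomorphic to $\mathbb C\setminus\{0\}$. We give a short proof using only classical function theory of one variable. The main step, the construction of an extremal disc with a stable double point, is reduced to a single quadratic identity.

## 1. Introduction

Write $E$ for the unit disc and $\mathbb C_*:=\mathbb C\setminus\{0\}$. Given a domain $D\subset\mathbb C^n$, a point $a\in D$ and a vector $X\in\mathbb C^n$, put
$$
\varkappa_D(a;X):=\inf\{|\alpha| : f\in\mathcal O(E,D),\ f(0)=a,\ \alpha f'(0)=X\}.
$$
This is the Kobayashi–Royden pseudometric. Admitting only injective $f$, one obtains the Hahn pseudometric $h_D$ ([Hah]). Both are biholomorphic invariants, and $\varkappa_D\le h_D$. In dimension $n\ge3$ they always agree ([Ove]). The first domains in $\mathbb C^2$ on which they differ were found in [Jar], where all products of plane domains were classified (see also [Jar-Pfl], Chapter 8).

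The hard part of that classification is to find universal coverings $p_j:E\to D_j$ such that the disc $(p_1,p_2)$ has a double point which survives perturbation. In [Jar] this is done by matching the displacements of two deck transformations and testing several determinants, with a further construction when these vanish. The later proof in [For-Try-Wol] treats separately two annuli (of different or equal moduli), an annulus and a punctured disc, and two punctured discs. Here one normalization and the identity $(*)$ below handle all pairs of domains at once. We need neither hyperbolic distances nor the distinction between parabolic and hyperbolic transformations. The ideas retained from these two papers are listed in Section 3.

## 2. The main result

**Theorem 1** ([Jar]). *For domains $D_1,D_2\subset\mathbb C$ and $D:=D_1\times D_2$, the following conditions are equivalent:*

1. *$h_D\equiv\varkappa_D$;*
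2. *$D_1$ or $D_2$ is simply connected or biholomorphic to $\mathbb C_*$.*

By the Riemann mapping theorem, condition 2 says that some factor is biholomorphic to $E$, $\mathbb C$ or $\mathbb C_*$. If it fails, each $D_j$ omits at least two points of $\mathbb C$, so the uniformization theorem gives a holomorphic covering $p_j:E\to D_j$. Since $D_j$ is not simply connected, $p_j$ has a *nontrivial deck transformation*, that is, a map $\psi_j\in\operatorname{Aut}(E)\setminus\{\operatorname{id}\}$ with $p_j\circ\psi_j=p_j$. By uniqueness of liftings, such a map has no fixed point in $E$.

In view of biholomorphic invariance, it therefore suffices to prove the next three statements.

**Proposition 2.** *If $D_1\in\{E,\mathbb C,\mathbb C_*\}$, then $h_D\equiv\varkappa_D$.*

**Proposition 3.** *If condition 2 fails, then the coverings $p_1,p_2$ and their nontrivial deck transformations $\psi_1,\psi_2$ can be chosen so that $\psi_1-\psi_2$ has an isolated zero $q\in E$.*

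**Proposition 4.** *For such a choice put $p:=(p_1,p_2):E\to D$, $a:=p(0)$ and $X:=p'(0)$. Then $\varkappa_D(a;X)\le1<h_D(a;X)$.*

*Proof of Proposition 2.* Fix $a\in D$. Both pseudometrics vanish on the zero vector. Using an automorphism of $D_1$, we arrange that $a_1=0$ if $D_1\in\{E,\mathbb C\}$, and that $a_1=1$ if $D_1=\mathbb C_*$.

Replacing $f(z)$ by $f(\vartheta z)$ and letting $\vartheta\nearrow1$, we see that bounded discs suffice to compute $\varkappa_D$. So let $f=(f_1,f_2)\in\mathcal O(E,D)$ be bounded, with $f(0)=a$ and $Y:=f'(0)\ne0$. We have to find an injective $g\in\mathcal O(E,D)$ with $g(0)=a$ and $g'(0)=Y$.

If $Y_j=0$ for some $j$, let $k$ be the other index and put
$$
g_j(z):=a_j+\varepsilon\big(f_k(z)-a_k-Y_kz\big),\qquad g_k:=f_k,
$$
with $\varepsilon>0$ so small that $g_j(E)\subset D_j$. If $Y_1Y_2\neq0$, put $g_2:=f_2$ and
$$
g_1(z):=\begin{cases}
Y_1z, & D_1\in\{E,\mathbb C\},\\[4pt]
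(1+z)\exp\Big(\dfrac{Y_1-1}{Y_2}\big(f_2(z)-a_2\big)\Big), & D_1=\mathbb C_*.
\end{cases}
$$
Then $g_1(E)\subset D_1$; for $D_1=E$ this holds because $|Y_1|\le1$ by the Schwarz lemma.

In each case $g(0)=a$ and $g'(0)=Y$. Moreover, one component of $g$ is the corresponding component of $f$. Once its value is fixed, the formula for the other component becomes a nonconstant affine function of $z$. Hence $g$ is injective. $\square$

*Proof of Proposition 3.* The assertion is that $\psi_1$ and $\psi_2$ agree at some point but not everywhere. This is conformally invariant, so we may replace $E$ by the upper half-plane $H$. For each $j$ separately, we are free to replace $\psi_j$ by its inverse, and to replace $(p_j,\psi_j)$ by $(p_j\circ\varphi,\ \varphi^{-1}\circ\psi_j\circ\varphi)$ with $\varphi\in\operatorname{Aut}(H)$.

Each $\psi_j$ is a real Möbius map with no fixed point in $H$, and hence with none in the lower half-plane. So it fixes some point of $\mathbb R\cup\{\infty\}$ and, not being the identity, moves another. The group $\operatorname{Aut}(H)$ acts transitively on ordered pairs of distinct boundary points. We may thus assume that $\psi_1$ fixes $\infty$ but not $0$, while $\psi_2$ fixes $0$ but not $\infty$:
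$$
\psi_1(z)=\lambda z+b,\qquad \psi_2(z)=\frac{\mu z}{cz+1},\qquad \lambda,\mu>0,\quad b,c\in\mathbb R\setminus\{0\}.
$$
The inverses have the same form, with the signs of $b$ and $c$ reversed, so we may assume that $b,c>0$. Conjugation by a dilation $z\mapsto tz$, $t>0$, preserves $\lambda$ and $\mu$, and turns $b$ into $b/t$ and $c$ into $ct$. Using one dilation for each map, we obtain $b=1$ and $c=\lambda+\mu$. Now
$$
\psi_1(z)-\psi_2(z)=\frac{(\lambda z+1)^2+\lambda\mu z^2}{(\lambda+\mu)z+1}.\tag{$*$}
$$
The numerator is a real quadratic polynomial which is positive on $\mathbb R$. It therefore has exactly one zero in $H$. $\square$

*Proof of Proposition 4.* The disc $p$ itself shows that $\varkappa_D(a;X)\le1$. Suppose that $h_D(a;X)\le1$. Rotating the variable if necessary, we find injective maps $g_n\in\mathcal O(E,D)$ with $g_n(0)=a$ and $g_n'(0)=t_nX$, where $t_n>1-1/n$. Lift their components:
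$$
g_n=(p_1\circ u_n,\ p_2\circ v_n),\qquad u_n,v_n\in\mathcal O(E,E),\quad u_n(0)=v_n(0)=0.
$$
Since $p_j'(0)\ne0$, we have $u_n'(0)=v_n'(0)=t_n$. By the Schwarz lemma, the identity is the only possible limit of a subsequence of $(u_n)$ or $(v_n)$. Montel's theorem then gives $u_n,v_n\to\operatorname{id}$ locally uniformly.

We reparametrize $g_n$ so that its first component becomes $p_1$. Fix $0<r<R<1$ with $q,\psi_1(q)\in rE$, and consider only those $n$ for which
$$
\delta_n:=\max_{|z|\le R}|u_n(z)-z|<R-r .
$$
For $w\in rE$, compare $u_n(z)-w$ with $z-w$ on the circle $|z|=R$. By Rouché's theorem, $u_n-w$ has exactly one zero $s_n(w)$ in $RE$, and this zero is simple. Thus $s_n:rE\to RE$ is holomorphic, $u_n\circ s_n=\operatorname{id}$, and $|s_n(w)-w|\le\delta_n\to0$. It follows that $\varphi_n:=v_n\circ s_n\to\operatorname{id}$ uniformly on $rE$, and that
$$
G_n:=g_n\circ s_n=(p_1,\ p_2\circ\varphi_n)
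$$
is injective on $rE$.

Take a disc $U$ centered at $q$ with $U\cup\psi_1(U)\subset rE$. On $U$ the functions $\varphi_n\circ\psi_1-\psi_2\circ\varphi_n$ converge uniformly to $\psi_1-\psi_2$, which has an isolated zero at $q$. By Hurwitz's theorem, for large $n$ there is a point $w\in U$ with $\varphi_n(\psi_1(w))=\psi_2(\varphi_n(w))$. Since $p_j\circ\psi_j=p_j$, we get
$$
G_n(\psi_1(w))=\big(p_1(\psi_1(w)),\ p_2(\psi_2(\varphi_n(w)))\big)=\big(p_1(w),\ p_2(\varphi_n(w))\big)=G_n(w).
$$
But $\psi_1(w)\ne w$, which contradicts the injectivity of $G_n$. $\square$

**Remark 5.** The proofs of Propositions 3 and 4 make no use of planarity. They apply to any two non-simply connected Riemann surfaces covered by $E$, as considered in [For-Try-Wol].

## 3. Acknowledgement

The idea of testing the equality on a pair of universal coverings comes from [Jar], as does the Montel–Schwarz argument. The first two discs in the proof of Proposition 2 are also essentially taken from there. The third is an exponential variant of a disc in [Jar]; it removes the choice of a large power and an exceptional subcase.

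The criterion that two distinct deck transformations agree at a point appears in [For-Try-Wol], Section 5, together with an explicit half-plane example for two punctured discs. Proposition 3.1 of that paper already derives the persistence of a double point from Hurwitz's theorem. Our Proposition 4 is a version of that argument carried out directly on the liftings.

Putting two Möbius maps into upper and lower triangular form is a standard device. The main contribution of this note is its use, through $(*)$, to prove Proposition 3 without cases.
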